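\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[centering,margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}
\numberwithin{equation}{section}

\begin{document}

\title[Superintegrability of symmetric Toda: a short proof]
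{A short proof of the superintegrability of symmetric Toda}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a split real simple Lie group with the standard Poisson Lie
structure, and $K$ its maximal compact subgroup. Reshetikhin and Schrader
showed that functions on $K\backslash G/K$ are superintegrable on generic
symplectic leaves of $G/K$. We derive their theorem, for all leaves at once,
from a one-line matrix identity. The identity shows that, inside any leaf, the
directions of conjugation by $G$ and by a Borel subgroup are symplectic
orthogonal complements.
\end{abstract}

\maketitle

\section*{Introduction}

A classical $r$-matrix turns a simple Lie group into a Poisson Lie group on
which the central functions commute \cite{Dr,STS}. The same construction gives
commuting Hamiltonians on homogeneous spaces defined by the reflection equation
\cite{Sch}. At most $r$ of them are independent, where $r$ is the rank of the
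group, so on a large symplectic leaf they do not form a Liouville integrable
system. The appropriate notion is that of Nekhoroshev \cite{N}.

\begin{defn}\label{def}
Let $S$ be a connected analytic symplectic manifold. The \emph{rank} of an
algebra of meromorphic functions on $S$ is the largest number of its elements
with generically independent differentials. An algebra of Hamiltonians of rank
$k$ is \emph{superintegrable} if it lies in the Poisson center of a Poisson
algebra of rank $\dim S-k$, and this center has rank $k$.
\end{defn}

In geometric terms, one looks for Poisson projections $S\to\cP\to\cB$ with
$\dim\cP+\dim\cB=\dim S$, where the fibers of the second map are unions of
symplectic leaves.

For Toda systems the additional integrals are invariants of a Borel subgroup
acting by conjugation. Integrals of this kind appear in \cite{DLNT}. Gekhtman
and Shapiro \cite[Theorem 5.1]{GS} proved superintegrability with them on
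generic coadjoint orbits, and Reshetikhin \cite{R} treated central functions on
simple Poisson Lie groups. For the symmetric space $G/K$, the case of $SL_n$ is
related to the singular value flows of \cite{DDLT,Li}. The general case is the
theorem of Reshetikhin and Schrader \cite{RS}: on a generic leaf $S$ of $G/K$,
meaning one with $k=r$, the functions on $K\backslash G/K$ are superintegrable,
and $\cP$ is the set of Borel orbits through $S$.

The proof in \cite{RS} has two independent halves. Commutation comes from a
formula for pulled back brackets together with results of \cite{R,Sch}.
Dimensions are counted in all of $G/K$ by diagonalizing a regular element, and
the count is then transferred to double Bruhat cells and to their leaves. For
the remaining leaves a reduction to subgroups is sketched.

Here both halves follow from one statement of linear algebra,
Proposition~\ref{key}. It holds at every point of every leaf, so we need no
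regularity assumption, no Bruhat cells and no reduction to subgroups. Its
ingredients are known. The identity \eqref{identity} is the infinitesimal form
of the observation in \cite[\S3.2]{RS} that, for symmetric $x$, the matrix
$bxb^{-1}$ is symmetric only if $b^Tb$ commutes with $x$. That Toda flows are
tangent to both orthogonal and triangular conjugation orbits is the basis of
the factorization method \cite{Sy}. Mart\'inez Torres and Tomei \cite{MT1}
note, apart from any symplectic structure, that the intersection of these
orbits collects the trajectories of the Toda hierarchy; see \cite{LSMT,MT2} for
related linearizations. What we add is the reading of the identity as a
symplectic orthogonality, which makes the balance of dimensions automatic.

Section~\ref{s1} writes the Poisson structure of $G/K$ in matrix form.
Section~\ref{s2} proves the orthogonality, and Section~\ref{s3} deduces
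superintegrability.

\section{The standard Poisson structure on $G$ and on $G/K$}\label{s1}

\subsection{The group}
Let $G_\C$ be a connected complex simple group of rank $r$, and $G$ the
identity component of its split real form. Fix a faithful representation of
$G_\C$ in which $G$ consists of real matrices and the Cartan involution is
$g\mapsto(g^T)^{-1}$. Then $K$ is the group of orthogonal matrices in $G$, and
$\fg=\fk\oplus\fp$ is the splitting into skew and symmetric matrices. Take a
triangular decomposition $\fg=\fn_-\oplus\fa\oplus\fn_+$ with $\fa\subset\fp$,
and put $\fb=\fa\oplus\fn_+$. The connected group $B=AN$ with Lie algebra $\fb$
is Zariski dense in a Borel subgroup $B_\C\subset G_\C$.

We use the form $\langle Z,Z'\rangle=\tr ZZ'$; another multiple of the Killing
form would only rescale the Poisson bracket. Choose root vectors with
$E_{-\alpha}=E_\alpha^T$ and $\langle E_\alpha,E_{-\alpha}\rangle=1$. The
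standard Poisson structure on $G$ is the difference $\mathbf r^R-\mathbf r^L$
of the right and left invariant bivector fields generated by
\[
\mathbf r=\sum_{\alpha>0}E_\alpha\wedge E_{-\alpha}
=\sum_{\alpha>0}E_\alpha\wedge(E_{-\alpha}-E_\alpha)\in\fg\wedge\fk .
\]
The form identifies $\mathbf r$ with the skew operator $R$ equal to $1,0,-1$ on
$\fn_-,\fa,\fn_+$ respectively. Every element of $\fp$ is $\xi+\xi^T$ for a
unique $\xi\in\fb$, and
\begin{equation}\label{R}
R(\xi+\xi^T)=\xi^T-\xi\in\fk .
\end{equation}

\subsection{The cosets}
By the Cartan decomposition, $\cT(g)=gg^T$ identifies $G/K$ with the manifold
$X=\exp\fp$ of positive symmetric matrices in $G$. The infinitesimal action of
$\fg$ on $X$ is the surjection
\[
\rho_x\colon\fg\to T_xX,\qquad \rho_x(Z)=Zx+xZ^T .
\]
In particular $\rho_x(Z)=[Z,x]$ for $Z\in\fk$. We represent a covector $\theta$
at $x$ by the element $\mu\in\fg$ with
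$\langle\mu,Z\rangle=\theta(\rho_xZ)$. If $x=gg^T$, the kernel of $\rho_x$ is
$g\fk g^{-1}$, so the elements that occur are those of its orthogonal
complement:
\begin{equation}\label{cotangent}
T^*_xX=g\fp g^{-1}=\{\mu\in\fg:\ \mu x=x\mu^T\}.
\end{equation}
The differential of $\cT$ sends $\mathbf r^R$ to $\rho(\mathbf r)$. It kills
$\mathbf r^L$, because $\mathbf r\in\fg\wedge\fk$. Hence the Poisson structure
of $G/K$ is $\eta=\rho(\mathbf r)$, that is,
\begin{equation}\label{eta}
\eta(\mu,\nu)=\langle R\mu,\nu\rangle,\qquad \eta^\sharp(\mu)=\rho_x(R\mu).
\end{equation}

\section{Conjugation orbits in the symmetric space $G/K$}\label{s2}

From now on $(S,\omega)$ is an arbitrary symplectic leaf of $X$. It is a
connected analytic manifold, and $T_xS$ is the image of $\eta^\sharp$.
Restriction maps the annihilator $L^0$ of a subspace $L\subset T_xX$ onto the
annihilator of $L\cap T_xS$ in $T_x^*S$. Therefore
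\begin{equation}\label{orth}
(L\cap T_xS)^\omega=\eta^\sharp(L^0),
\end{equation}
where the left side is the symplectic orthogonal in $T_xS$. Consider the
directions in $S$ tangent to the conjugation orbits of $G$ and of $B$:
\[
U_x=T_xS\cap[\fg,x],\qquad W_x=T_xS\cap[\fb,x].
\]

\begin{prop}\label{key}
For every $x\in S$ we have $W_x=U_x^\omega$. Moreover, $W_x$ contains all
symmetric matrices in $[\fb,x]$.
\end{prop}

\begin{proof}
The matrices in $[\fk,x]$ are symmetric and those in $[\fp,x]$ are skew, so
$U_x=T_xS\cap\rho_x(\fk)$. By \eqref{cotangent}, the annihilator of
$\rho_x(\fk)$ consists of the $\mu\in\fp$ that commute with $x$. Write
$\mu\in\fp$ as $\xi+\xi^T$ with $\xi\in\fb$. The identity
\begin{equation}\label{identity}
[\xi,x]-[\xi,x]^T=[\xi+\xi^T,x]
\end{equation}
shows that $\mu$ commutes with $x$ exactly when $[\xi,x]$ is symmetric. In that
case \eqref{eta} and \eqref{R} give
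\[
\eta^\sharp(\mu)=[\xi^T-\xi,x]=-2[\xi,x].
\]
By \eqref{orth}, $U_x^\omega$ is thus the space of all symmetric matrices in
$[\fb,x]$. This space contains $W_x$, and it lies in $T_xS$, so it equals
$W_x$.
\end{proof}

\section{Integrals of motion and superintegrability}\label{s3}

\subsection{Hamiltonians and non-commuting integrals}
The Hamiltonians are the functions on $K\backslash G/K$ of the form $f(gg^T)$,
with $f$ a real central polynomial on $G$. Let $\cI_S$ be the algebra of their
restrictions to $S$.

The integrals are the rational functions on the set of $B$-orbits through $S$.
To be precise, let $Y\subset G_\C$ be the Zariski closure of
$\{bxb^{-1}:b\in B,\ x\in S\}$. It is defined over $\R$ and stable under
$B_\C$. It is irreducible, because $B\times S$ is a connected analytic
manifold. A nonempty $B$-stable Zariski open subset of $Y$ meets $S$, and so
contains a dense open subset of $S$. Hence invariant rational functions on $Y$
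restrict to $S$, and we put
\[
\cA_S=\R(Y)^B\big|_S\supset\cI_S .
\]

For a function $f$ on $G$ define the gradients by
$\langle\nabla f(x),Z\rangle=df(Zx)$ and $\langle\nabla'f(x),Z\rangle=df(xZ)$.
Put
\[
\beta(f_1,f_2)=\langle\nabla'f_1,\nabla f_2\rangle
-\langle\nabla f_1,\nabla'f_2\rangle .
\]
Up to a factor this is the quasi-Poisson bracket of \cite{AKM}. All we need is
that $\beta$ visibly commutes with conjugation. The following lemma is a
pointwise group analogue of \cite[Proposition 2.2]{GS}; compare also
\cite[\S3.1]{RS}.

\begin{lem}\label{bracket}
Let $x\in X$, and let $f_1,f_2$ be functions on a neighborhood of $x$ in $G$
whose differentials at $x$ vanish on $[\fb,x]$. Then
$\{f_1|_X,f_2|_X\}(x)=\beta(f_1,f_2)(x)$.
\end{lem}

\begin{proof}
Put $v_i=\nabla'f_i(x)$ and $u_i=\nabla f_i(x)=xv_ix^{-1}$. By hypothesis
$n_i=u_i-v_i$ lies in $\fb^\perp=\fn_+$. The differential of $f_i|_X$ is
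represented by $u_i+v_i^T=s_i+n_i$, where $s_i=v_i+v_i^T\in\fp$. Since
$Rs_1\in\fk$, $Rn_i=-n_i$ and $\langle n_1,n_2\rangle=0$, the bracket
\eqref{eta} equals
\[
\langle s_1,n_2\rangle-\langle n_1,s_2\rangle
=\langle s_1,u_2\rangle-\langle u_1,s_2\rangle
=\beta(f_1,f_2)(x)+\langle v_1^T,u_2\rangle-\langle u_1,v_2^T\rangle .
\]
The last two terms cancel, since
$\tr(v_1^Txv_2x^{-1})=\tr(x^{-1}v_2^Txv_1)$ by transposition.
\end{proof}

\begin{cor}\label{closed}
$\cA_S$ is closed under the Poisson bracket of $S$.
\end{cor}

\begin{proof}
Represent two elements of $\cA_S$ by rational functions $f_1,f_2$ on $G$.
Suppose they are regular at $x\in S$ and at $bxb^{-1}$, where $b\in B$. The
functions $f_i\circ\Ad_b$ agree with $f_i$ on $Y$ near $x$, so the lemma
applies to them:
\[
\beta(f_1,f_2)(bxb^{-1})=\beta(f_1\circ\Ad_b,f_2\circ\Ad_b)(x)
=\{f_1|_S,f_2|_S\}(x).
\]
Such points $bxb^{-1}$ are Zariski dense in $Y$. Thus the rational function
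$\beta(f_1,f_2)|_Y$ is $B$-invariant, and it restricts to the bracket on $S$.
\end{proof}

\subsection{The balance of dimensions}
To treat sets of orbits as spaces we use two classical facts of invariant
theory. They involve no Poisson geometry and say nothing about the number of
orbits that meet a leaf.

\begin{enumerate}
\item[(a)] The algebra of central polynomials on $G_\C$ is finitely generated,
has transcendence degree $r$, and separates semisimple conjugacy classes
\cite[\S6]{St}.
\item[(b)] If an algebraic group acts on an irreducible complex variety, then
on some nonempty invariant Zariski open subset there are finitely many regular
functions whose common level sets are the orbits (Rosenlicht \cite{Ro}; see
\cite[\S2.3]{PV}).
\end{enumerate}

Let $F=(F_1,\dots,F_l)$ be the restrictions to $S$ of real generators in (a).
Points of $X$ are semisimple, so $F$ separates the $G_\C$-orbits through $S$.
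Apply (b) to the action of $B_\C$ on $Y$ and take real and imaginary parts.
This gives $J=(J_1,\dots,J_m)$, with $J_i\in\cA_S$, which separates the
$B_\C$-orbits on a dense open subset of $S$. Let $S^\circ$ be the part of this
subset where $F$ and $J$ have maximal rank. It is open and dense, by
analyticity.

The sets $\cP_S$ and $\cB_S$ of $B_\C$-orbits and of $G_\C$-orbits through
$S^\circ$ are thereby identified with $J(S^\circ)$ and $F(S^\circ)$. Their
dimensions are the ranks of $J$ and $F$. Real orbits would give the same
dimensions, since the real points of a complex orbit form finitely many real
orbits.

\begin{thm}\label{main}
Let $S$ be any symplectic leaf of $G/K$, and let $k$ be the rank of $\cI_S$.
Then $\cA_S$ is a Poisson algebra of rank $\dim S-k$. Its Poisson center
contains $\cI_S$ and has rank $k$. Thus $\cI_S$ is superintegrable, and
\[
\dim\cB_S=k,\qquad \dim\cP_S=\dim S-k .
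\]
In particular, $\dim\cP_S=\dim S-r$ for a generic leaf.
\end{thm}

\begin{proof}
For $x\in S^\circ$ we have
\begin{equation}\label{kernels}
\ker d_xF=U_x,\qquad \ker d_xJ=W_x .
\end{equation}
Indeed, the inclusions $\supset$ hold by invariance. Conversely, by the
constant rank theorem, a vector in either kernel is the velocity of a curve in
the corresponding level set. This curve lies in the orbit of $x$, which is a
submanifold with tangent space $[\fq_\C,x]$, where $\fq=\fg$ or $\fb$
respectively. The velocity is real, so it lies in $[\fq,x]$.

The rank of $F$ is $k$. By Proposition~\ref{key},
\[
\dim W_x=\dim S-\dim U_x=k,
\]
so the rank of $J$ is $\dim S-k$. The differential of every element of $\cA_S$
vanishes on $W_x$ wherever it is defined. Hence $\dim S-k$ is also the rank of
$\cA_S$, which is a Poisson algebra by Corollary~\ref{closed}.

The Hamiltonian vector of an element of $\cI_S$ lies in $U_x^\omega=W_x$, so
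$\cI_S$ commutes with $\cA_S$. The Hamiltonian vector of any element of the
center lies in $\ker d_xJ=W_x$, so the center has rank at most $k$.
\end{proof}

The differential of any smooth function on $K\backslash G/K$ vanishes on $U_x$.
So $\cA_S$ consists of integrals for all such Hamiltonians, polynomial or not.

The dimension formulas of \cite[\S3.2]{RS} for $G/K$ and for its double Bruhat
cells follow in the same way.

\begin{cor}\label{unions}
Let $M\subset X$ be a connected analytic submanifold which is a union of
leaves, at least one of them generic. Then the set of Borel orbits through $M$
has dimension $\dim M-r$.
\end{cor}

\begin{proof}
Construct $J$ from $M$ in place of $S$. As in \eqref{kernels}, at a generic
$x\in M$ the kernel of $d_xJ$ is $T_xM\cap[\fb,x]$. This is $W_x$, by the
second assertion of Proposition~\ref{key}. The Hamiltonian vectors of the
central polynomials span a space of dimension $r$ at some point of $M$, hence
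at a generic one. At such a point $F$ has its maximal rank $r$ on the leaf, so
$\ker d_xF=U_x$ and $\dim W_x=r$.
\end{proof}

\begin{remark}
The corollary applies to $M=X$. Suppose that $\log x$ is regular and has a
nonzero component along every simple root; this is an open dense condition. The
centralizer of $x$ in $\fg$ then has dimension $r$ and lies in $\fp$. It meets
$\fb$ inside $\fb\cap\fp=\fa$, and therefore trivially. By \eqref{identity},
$W_x$ is the image of an $r$-dimensional subspace of $\fb$ under
$\xi\mapsto[\xi,x]$, so $\dim W_x=r$. As this holds on an open subset of the
leaf through $x$, that leaf is generic.
\end{remark}

\subsection{Poisson projections}
We now restate Theorem~\ref{main} geometrically. Only for this restatement do
we use the known fact that the leaves are semialgebraic (see \cite{HL,KZ} and
\cite[\S2]{RS}). It implies that the rank of a field of rational functions on
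$S$ is its transcendence degree.

So $\cA_S$ and the fraction field of $\cI_S$ are the function fields of real
varieties of dimensions $\dim S-k$ and $k$. After shrinking $S^\circ$, the sets
$\cP_S$ and $\cB_S$ are open subsets of their smooth real loci. By the theorem,
$\cP_S$ is Poisson, $\cB_S$ has zero bracket, and
\[
S^\circ\longrightarrow\cP_S\longrightarrow\cB_S
\]
are Poisson submersions with $\dim\cP_S+\dim\cB_S=\dim S$. A covector on
$\cP_S$ is in the kernel of the Poisson tensor exactly when its pullback has
Hamiltonian vector in $W_x=U_x^\omega$. By \eqref{kernels}, this means that it
is a combination of the $dF_i$. Hence the connected components of the fibers of
$\cP_S\to\cB_S$ are the symplectic leaves of $\cP_S$.

\section{Conclusion}

The superintegrability of symmetric Toda reduces to the equality
$W_x=U_x^\omega$. This one equality shows that Borel invariants are integrals,
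that Borel orbits meet $G/K$ only in directions tangent to the leaves, and that
the dimensions balance. The only other computation, Lemma~\ref{bracket}, serves
to show that the rational integrals are themselves closed under the bracket. We
have not revisited the angle variables of \cite[\S3.3]{RS} or the comparison
with the double in \cite[\S4]{RS}, which are not needed for the theorem.

\end{document}
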